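\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=25mm]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}[Theo]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Pro}[Lemma]{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hall}{Hall}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\sm}{sm}
\newcommand{\eps}{\varepsilon}
\renewcommand{\arraystretch}{1.25}

\title{A local proof of the classification\\ of the $\pi$-submaximal subgroups\\ in minimal simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In answer to a question of Wielandt, Guo and Revin classified the $\pi$-submaximal subgroups of the minimal simple groups. They also determined which of these subgroups are $\pi$-maximal, conjugate, intravariant or pronormal. We give a short proof of their theorem and correct several entries of its tables. The proof identifies a $\pi$-submaximal subgroup as a Hall subgroup of the normalizer of an elementary abelian subgroup. It needs no list of maximal subgroups and does not appeal to the Wielandt--Hartley theorem.

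\smallskip
\noindent{\bf Key words:} minimal simple group, $\pi$-maximal subgroup, $\pi$-submaximal subgroup, local subgroup, pronormal subgroup.
\end{abstract}

\section{Introduction}

We consider finite groups only, and $\pi$ is a set of primes. We write $\pi(n)$ and $\pi(G)$ for the sets of prime divisors of $n$ and $|G|$, and $n_\pi$ for the $\pi$-part of $n$. The sets of $\pi$-Hall subgroups and of maximal $\pi$-subgroups ({\it $\pi$-maximal} subgroups) of $G$ are denoted by $\Hall_\pi(G)$ and $\m_\pi(G)$.

A $\pi$-maximal subgroup need not meet a normal subgroup in a $\pi$-maximal subgroup. This led Wielandt \cite{Wie} to call $H\le G$ {\it $\pi$-submaximal} if $G$ can be embedded as a subnormal subgroup in a group $X$ so that $H=G\cap L$ for some $L\in\m_\pi(X)$. Such subgroups form a set $\sm_\pi(G)\supseteq\m_\pi(G)$. In \cite[Frage (g)]{Wie} he asked for the $\pi$-submaximal subgroups of the minimal nonsolvable groups, and for their conjugacy, intravariancy and pronormality. Here $H$ is {\it intravariant} if its conjugacy class is $\Aut(G)$-invariant, and {\it pronormal} if it is conjugate to $H^g$ in $\langle H,H^g\rangle$ for all $g\in G$.

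The central case is that of a {\it minimal simple} group $S$, that is, a nonabelian simple group whose proper subgroups are solvable. By Thompson \cite[Corollary~1]{Thomp}, these groups are:
\begin{itemize}
\item $L_2(q)$, where $q=2^p$ with $p$ prime, or $q=3^p$ with $p$ an odd prime, or $q>3$ is a prime with $q^2\equiv-1\pmod 5$;
\item $Sz(q)$, where $q=2^p$ with $p$ an odd prime;
\item $L_3(3)$.
\end{itemize}
If $S$ is a $\pi'$-group, then $\sm_\pi(S)=\{1\}$. If $S$ is a $\pi$-group, then $\sm_\pi(S)=\{S\}$, because a subnormal $\pi$-subgroup of $X$ lies in $O_\pi(X)$. The other cases were settled by Guo and Revin \cite[Theorem~1]{GR}. We prove their theorem in the following form, with the corrections explained in Section~\ref{corr}.

\begin{Theo}\label{main}
Let $S$ be a minimal simple group with $\pi\cap\pi(S)\ne\varnothing$ and $\pi(S)\nsubseteq\pi$. Consider those rows of the table for $S$ in Section~\ref{tables} whose condition ``Cond.'' holds.
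\begin{itemize}
\item[$(1)$] The $\pi$-submaximal subgroups of $S$ are exactly the $\pi$-Hall subgroups $H$ of the subgroups $M$ in these rows.
\item[$(2)$] Such an $H$ fails to be $\pi$-maximal exactly when the last column says so. In that case $H$ lies in a $\pi$-maximal subgroup $S_4$ of $L_2(q)$, or $E_9:GL_2(3)$ of $L_3(3)$.
\item[$(3)$] Subgroups $H$ from different rows are not isomorphic. Those from one row form {\rm NCC} conjugacy classes. If ${\rm NCC}=1$, they are intravariant. If ${\rm NCC}=2$, then $|\Out(S)|=2$ and the outer automorphisms interchange the two classes.
\item[$(4)$] Every $\pi$-submaximal subgroup of $S$ is pronormal.
\end{itemize}
\end{Theo}

\begin{Cor}[{\cite[Corollary~1.1]{GR}}]\label{cor}
In a minimal nonsolvable group, all $\pi$-submaximal subgroups are pronormal, whatever the set $\pi$.
\end{Cor}

Later papers use this classification to study which $\pi$-submaximal subgroups lift to Frattini extensions of $S$; see \cite{RZ,ZR}. We do not consider that question. We know of no proof of the classification other than the one in \cite{GR}.

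That proof writes $H=K\cap S$ with $K\le\Aut(S)$, places $K$ in a maximal subgroup of $KS$, and observes that $H$ is a Hall subgroup of the resulting solvable subgroup of $S$. It therefore needs the maximal subgroups of all groups between $S$ and $\Aut(S)$. It then passes through Thompson's five families several times, to discard false candidates and to decide maximality and conjugacy. On the way it uses the Wielandt--Hartley theorem (see \cite{Hart,RSV}), a criterion for the $D_\pi$-property in $\Aut(L_2(q))$, and results on nilpotent Hall subgroups and on Sylow $2$-normalizers.

We keep the idea of viewing $H$ as a Hall subgroup of a solvable group, but take for that group $N_S(V)$, where $V\le H$ is a minimal normal subgroup of $K$. These normalizers are read off from the partitions of $L_2(q)$ and $Sz(q)$, which lets us treat four of the five families at once, and from linear algebra in $L_3(3)$. Only two false candidates arise, and each is removed in a few lines. The converse comes from applying the classification to an overgroup of $H$. None of the tools named in the previous paragraph is needed.

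\subsection{The tables}\label{tables}

The groups $C_n$, $E_n$, $D_n$ and $SD_n$ are cyclic, elementary abelian, dihedral and semidihedral of order $n$; a {\it four-group} is $D_4=E_4$. A split extension is written $A:B$. The groups $E_q^{1+1}$ and $3_+^{1+2}$ are a Sylow $2$-subgroup of $Sz(q)$ and a Sylow $3$-subgroup of $L_3(3)$. For $L_2(q)$ and $Sz(q)$, we let $\ell$ be the prime dividing $q$ and put $d=(2,q-1)$. The symbol $\eps$ stands for $\pm1$ or for its sign, and a row containing $\eps$ counts as two rows. An empty cell in the last column means that $H$ is $\pi$-maximal.

The subgroups $M$ are those described in Lemmas \ref{rank1} and~\ref{L33}. In Tables 1 and~2, they are the normalizers of Sylow $\ell$-subgroups (row~1), of tori (rows 2, 3) and of four-groups (rows 4, 5). In Table~3 they are, in order, the Sylow $13$-normalizers, the Sylow $3$-normalizers, the centralizers of involutions, the stabilizers of nonzero proper subspaces, and the normalizers of four-groups.

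\begin{center}\small
\begin{tabular}{|c|c|l|c|c|l|}
\multicolumn{6}{c}{Table 1: $S=L_2(q)$. Notation: $m_\eps=((q-\eps)/d)_\pi$.}\\[2pt]\hline
 & $M$ & Cond. & $H$ & NCC & not $\pi$-max.\ if\\ \hline\hline
1 & $E_q:C_{(q-1)/d}$ & $\ell\in\pi$ & $E_q:C_{m_+}$ & 1 & \\ \hline
2 & $D_{2(q-\eps)/d}$ & $2\notin\pi$, $m_\eps>1$, & $C_{m_\eps}$ & 1 & \\
 & & and $\ell\notin\pi$ if $\eps=+$ & & & \\ \hline
3 & $D_{2(q-\eps)/d}$ & $2\in\pi$, $m_\eps>1$, & $D_{2m_\eps}$ & 1 & $3\in\pi$, $m_\eps\in\{3,4\}$,\\
 & & and $3\notin\pi$ if $m_\eps=2$ & & & and $q\equiv\pm1\pmod 8$\\ \hline
4 & $A_4$ & $2,3\in\pi$, $q\equiv\pm3\pmod 8$ & $M$ & 1 & \\ \hline
5 & $S_4$ & $2,3\in\pi$, $q\equiv\pm1\pmod 8$ & $M$ & 2 & \\ \hline
\end{tabular}

\bigskip
\begin{tabular}{|c|c|c|l|c|c|}
\multicolumn{6}{c}{Table 2: $S=Sz(q)$. Notation: $r=\sqrt{2q}$, $m_0=(q-1)_\pi$, $m_\eps=(q-\eps r+1)_\pi$.}\\[2pt]\hline
 & $M$ & Cond. & $H$ & NCC & not $\pi$-max.\ if\\ \hline\hline
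1 & $E_q^{1+1}:C_{q-1}$ & $2\in\pi$ & $E_q^{1+1}:C_{m_0}$ & 1 & \\ \hline
2 & $D_{2(q-1)}$ & $m_0>1$ & $C_{m_0}$ if $2\notin\pi$, else $D_{2m_0}$ & 1 & \\ \hline
3 & $C_{q-\eps r+1}:C_4$ & $m_\eps>1$ & $C_{m_\eps}$ if $2\notin\pi$, else $C_{m_\eps}:C_4$ & 1 & \\ \hline
\end{tabular}

\bigskip
\begin{tabular}{|c|c|c|l|c|c|}
\multicolumn{6}{c}{Table 3: $S=L_3(3)$.}\\[2pt]\hline
 & $M$ & Cond. & $H$ & NCC & not $\pi$-max.\ if\\ \hline\hline
1 & $C_{13}:C_3$ & $13\in\pi$ & $C_{13}$ if $3\notin\pi$, else $M$ & 1 & \\ \hline
2 & $3_+^{1+2}:E_4$ & $3\in\pi$ & $3_+^{1+2}$ if $2\notin\pi$, else $M$ & 1 & $2\in\pi$\\ \hline
3 & $GL_2(3)$ & $2\in\pi$ & $SD_{16}$ if $3\notin\pi$, else $M$ & 1 & $3\in\pi$\\ \hline
4 & $E_9:GL_2(3)$ & $2,3\in\pi$ & $M$ & 2 & \\ \hline
5 & $S_4$ & $2,3\in\pi$ & $M$ & 1 & \\ \hline
\end{tabular}
\end{center}

\subsection{Comparison with the original tables}\label{corr}

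All references to \cite{GR} are to the arXiv version of June 2017; we have not compared it with the journal version.

Put $\pi_\eps=\pi\cap\pi(q-\eps)$, and let $2,3\in\pi$ and $q\equiv\pm1\pmod8$. Then $q$ is prime, since $3^p\equiv3\pmod 8$ for odd $p$. The last column of Table~1 translates into the congruences of \cite{GR} as follows.
\begin{itemize}
\item $m_\eps=4$ means that $\pi_\eps=\{2\}$, $q-\eps\equiv8\pmod{16}$ and $q\equiv-\eps\pmod3$. That is, $\pi_\eps=\{2\}$ and $q\equiv-7\eps\pmod{48}$.
\item $m_\eps=3$ means that $\pi_\eps=\{2,3\}$, $q\equiv-\eps\pmod8$ and $q-\eps\equiv\pm3\pmod9$. That is, $\pi_\eps=\{2,3\}$ and $q\equiv7\eps$ or $31\eps\pmod{72}$.
\end{itemize}
Our tables now specialize to Tables 1--11 of \cite{GR}, except in three places where the entries printed there are wrong.
\begin{itemize}
\item[(a)] Row 3 of \cite[Table~4]{GR} needs the condition ``$\pi_-\ne\{2\}$ or $3\notin\pi$''. Without it, the row lists a four-group for $S=L_2(27)$ and $\pi=\{2,3\}$.
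\item[(b)] In rows 2 and 3 of \cite[Table~6]{GR}, the alternative ``$3\notin\pi$'' should be ``$3\notin\pi$ and $q\equiv\eps\pmod4$''. Otherwise a group of order $2$ is listed for $S=L_2(7)$ and $\pi=\{2,7\}$.
\item[(c)] In \cite[Table~8]{GR} the complements $C_2$ and $C_4$ of the Suzuki tori are interchanged. In row~3 of \cite[Table~7]{GR}, $q-r+1$ should be $q+r+1$.
\end{itemize}
In the examples in (a) and (b), the listed subgroup $H$ has even index in $N_S(H)$, so it is not $\pi$-submaximal by Lemma~\ref{key}.

\section{Preliminaries}

We identify $S$ with $\Inn(S)$. The first three lemmas collect classical facts. For the first one, see \cite[Kapitel~II, \S8]{Hupp} and \cite[Table~8.1]{Bray} for $L_2(q)$, and \cite{SuzCl} and \cite[Chapter~XI, \S3]{HB} for $Sz(q)$.

\begin{Lemma}[Dickson, Suzuki]\label{rank1}
Let $S$ be a minimal simple group $L_2(q)$ or $Sz(q)$. Then $\Out(S)$ is cyclic, and has order $2$ if $q$ is prime. The group $S$ has cyclic subgroups, called {\em tori}, of orders $(q-1)/d$ and $(q+1)/d$ for $L_2(q)$, and of orders $q-1$ and $q\pm r+1$ for $Sz(q)$. These orders are pairwise coprime and prime to $\ell$, and there is one conjugacy class of tori of each order. Call the tori of order $(q-1)/d$ {\em split}.
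\begin{itemize}
\item[$(1)$] The tori and the Sylow $\ell$-subgroups partition $S$: each nonidentity element lies in exactly one of them. For every odd prime other than $\ell$, each Sylow subgroup lies in a torus.
\item[$(2)$] A Sylow $\ell$-subgroup $U$ has normalizer $U:T$ with $T$ a split torus. In $L_2(q)$, a nontrivial subgroup of a split torus normalizes exactly two Sylow $\ell$-subgroups.
\item[$(3)$] The normalizer of a torus $T$ is $D_{2|T|}$, except that for a nonsplit torus of $Sz(q)$ it is a Frobenius group $T:C_4$.
\item[$(4)$] Let $q$ be odd. The Sylow $2$-subgroups are dihedral. If $q\equiv\pm3\pmod8$, the four-groups form one class and have normalizer $A_4$. If $q\equiv\pm1\pmod8$, they form two classes, interchanged by the outer automorphisms, and have normalizer $S_4$.
\end{itemize}
\end{Lemma}

By (1), we have $N_S(V)=N_S(T)$ whenever $1\ne V\le T$. Also, every cyclic subgroup of order $|T|$ is conjugate to $T$, so tori are intravariant.

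\begin{Lemma}[see \cite{Atlas}]\label{L33}
Let $S=L_3(3)=SL(W)$, where $W=\mathbb F_3^3$. Then $|S|=2^4\cdot3^3\cdot13$, $|\Out(S)|=2$, and the Sylow $2$-subgroups are isomorphic to $SD_{16}$.
\begin{itemize}
\item[$(1)$] The Sylow $13$-normalizers are isomorphic to $C_{13}:C_3$.
\item[$(2)$] The Sylow $3$-normalizers are the stabilizers $3_+^{1+2}:E_4$ of complete flags of $W$. The stabilizers of $1$-spaces and of $2$-spaces form two classes of subgroups $E_9:GL_2(3)$, interchanged by the outer automorphisms.
\item[$(3)$] A nontrivial elementary abelian $2$-subgroup is diagonalizable, and so has order $2$ or~$4$. There is one class of each order, with normalizers $GL_2(3)$ and $S_4$ respectively.
\end{itemize}
\end{Lemma}

\begin{Lemma}[Hall, Chunikhin; {\cite[Chapter~5, Theorem~3.7]{Suz}}]\label{hall}
In a $\pi$-separable group, and in particular in a solvable group, the $\pi$-Hall subgroups are conjugate and every $\pi$-subgroup lies in one of them.
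\end{Lemma}

We also use freely that a $\pi$-Hall subgroup meets each subnormal subgroup in a $\pi$-Hall subgroup of the latter.

The next lemma is the only place where the proof of Theorem~\ref{main} deals with subnormal embeddings. Its first step goes back to Wielandt \cite[5.3]{Wie}; compare \cite[Lemma~2.8]{GR}. Statement (3), and statement (2) for the subgroup $N_S(H)$, are special cases of the Wielandt--Hartley theorem.

\begin{Lemma}\label{key}
Let $S$ and $\pi$ be as in Theorem~\ref{main}, and let $H\in\sm_\pi(S)$. There is a $\pi$-subgroup $K$ of $\Aut(S)$ such that
\begin{itemize}
\item[$(1)$] $K\cap S=H$;
\item[$(2)$] $H$ contains a $\pi$-Hall subgroup of every proper $K$-invariant subgroup of $S$.
\end{itemize}
Moreover,
\begin{itemize}
\item[$(3)$] $H\ne1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $S$ be subnormal in $X$ and $H=S\cap L$ with $L\in\m_\pi(X)$. Let $K$ be the group of automorphisms of $S$ induced by $N_L(S)$. We claim that every $K$-invariant $\pi$-subgroup $Q$ of $S$ lies in $H$. Take $x,y\in L$. If $S^x=S^y$, then $Q^x=Q^y$. Otherwise $[Q^x,Q^y]=1$, since distinct components of $X$ commute \cite[Theorem~9.4]{Isa}. So $\langle Q^x\mid x\in L\rangle$ is a $\pi$-group normalized by $L$. It lies in $L$ by maximality, and hence $Q\le H$.

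(1) Clearly $H\le K\cap S$, and the claim for $Q=K\cap S$ gives equality.

(2) The group $K$ is solvable, because $H<S$ and $K/H$ embeds in the cyclic group $\Out(S)$. If $M<S$ is $K$-invariant, then $KM$ is solvable, so $K\le K^*$ for some $K^*\in\Hall_\pi(KM)$. Now $K^*\cap M$ is a $K$-invariant $\pi$-Hall subgroup of $M$, and it lies in $H$ by the claim.

(3) Suppose that $H=1$, so that $K$ is cyclic. If a prime $s$ divides both $|K|$ and $|S|$, take $x\in K$ of order $s$. Then $C_S(x)$ is proper and $K$-invariant, and $|C_S(x)|\equiv|S|\equiv0\pmod s$. If there is no such prime, then $K$ normalizes a Sylow $s$-subgroup of $S$ for any $s\in\pi\cap\pi(S)$, by coprime action \cite[Theorem~3.23]{Isa}. In both cases (2) shows that $s$ divides $|H|$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}

Let $S$ and $\pi$ be as in Theorem~\ref{main}. Call $H\le S$ {\it listed} if $H\in\Hall_\pi(M)$ for a subgroup $M$ in a row whose condition ``Cond.'' holds. The structure of $H$ is then visibly the one given in the table. Call a listed subgroup {\it exceptional} if its row has an entry in the last column and that entry holds. We show first that $\pi$-submaximal subgroups are listed, then prove the converse together with (2) and (3), and finally prove (4).

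\subsection{The classification}

\begin{Pro}\label{class}
Every $H\in\sm_\pi(S)$ is listed.
\end{Pro}

\begin{proof}
Take $K$ as in Lemma~\ref{key}. If $1\ne R\le H$ and $R\unlhd K$, then $N_S(R)$ is a proper $K$-invariant subgroup of $S$ containing $H$. Hence
\begin{equation}\label{loc}
H\in\Hall_\pi(N_S(R)).
\end{equation}
Since $H\ne1$, we can choose a minimal normal subgroup $V$ of $K$ inside $H$. As $H$ is solvable, $V$ is an elementary abelian $s$-group for some $s\in\pi$. There are four cases.

\smallskip
{\it Case 1: $|V|=4$, and $S$ is $L_3(3)$ or $L_2(q)$ with $q$ odd.} By the minimality of $V$, the group $K$ is transitive on the three involutions of $V$. So $2,3\in\pi$. The group $N_S(V)$ is $A_4$ or $S_4$, and by \eqref{loc} it equals $H$. Thus $H$ is listed.

\smallskip
{\it Case 2: $S\ne L_3(3)$ and $s=\ell$.} The unique Sylow $\ell$-subgroup $U$ containing $V$ is $K$-invariant, so $U\le H$ by Lemma~\ref{key}(2). By \eqref{loc} with $R=U$, the subgroup $H$ is listed in row~1.

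\smallskip
{\it Case 3: $S\ne L_3(3)$, $s\ne\ell$, and Case 1 does not hold.} By Lemma~\ref{rank1}(1),(4), the group $V$ has order $s$ and lies in a torus $T$. So $|T|_\pi>1$, and $H$ is a $\pi$-Hall subgroup of $N_S(V)=N_S(T)$. Thus $H$ is listed in row 2 or~3, unless $S=L_2(q)$ with $q$ odd and one of the following happens.
\begin{itemize}
\item $2\notin\pi$, $\ell\in\pi$ and $T$ is split. Then $K$ has odd order, so it normalizes each of the two Sylow $\ell$-subgroups normalized by $V$. These lie in $H$ by Lemma~\ref{key}(2). But $\ell$ does not divide $|N_S(T)|$, a contradiction.
\item $|T|_\pi=2$ and $3\in\pi$. Then $H$ is a four-group and $N_S(H)$ is a larger $\pi$-group. This contradicts \eqref{loc} with $R=H$.
\end{itemize}

{\it Case 4: $S=L_3(3)$, and Case 1 does not hold.} If $s\ne3$, then $|V|$ is $13$ or $2$, and $H$ is listed in row 1 or~3 by \eqref{loc}.

For $s=3$ we put $R=O_3(H)\ge V$ and use the standard argument for the Borel--Tits theorem \cite{BT} in a linear group. Define a flag of $W$ by $W_0=0$ and $W_{i+1}/W_i=C_{W/W_i}(R)$. Let $M<S$ be its stabilizer, and let $Q$ be the normal $3$-subgroup of $M$ consisting of the elements that act trivially on its factors. Then $R\le Q$ and $N_S(R)\le M$. So $N_Q(R)$ is a normal $3$-subgroup of $N_S(R)$. By \eqref{loc} it lies in $H$, and hence in $R$. This forces $Q=R$, so $N_S(R)=M$ and $H\in\Hall_\pi(M)$. If $2\in\pi$, then $H=M$ is listed in row 2 or~4. If $2\notin\pi$, then $H$ is a Sylow $3$-subgroup of $S$ and is listed in row~2.
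\end{proof}

\subsection{Submaximality, maximality, conjugacy and intravariancy}

By Lemmas \ref{rank1} and~\ref{L33}, the subgroups $M$ in one row form an $\Aut(S)$-invariant set of NCC conjugacy classes. If ${\rm NCC}=2$, then $H=M$, $|\Out(S)|=2$, and the outer automorphisms interchange the two classes. If ${\rm NCC}=1$, then Lemma~\ref{hall} shows that the listed subgroups of the row form a single class, which is therefore $\Aut(S)$-invariant. It remains to compare different rows. Call the row with ${\rm NCC}=2$ the {\it double row}.

\begin{Lemma}\label{embed}
\begin{itemize}
\item[$(1)$] Let $H$ and $H^*$ be listed in different rows. If $H$ is isomorphic to a subgroup of $H^*$, then $H$ is exceptional and $H^*$ is in the double row.
\item[$(2)$] Each exceptional subgroup is properly contained in a listed subgroup of the double row.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) First let $S\ne L_3(3)$. The number $|S|_\ell$ divides $|M|$ only in row~1, so $H$ is not in row~1. We consider the possible rows of $H^*$.

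Let $H^*$ be in row 1, so that $\ell\in\pi$. We have $O_\ell(H)=1$: this is clear if $\ell$ is odd, and if $\ell=2$ then $H$ is a Frobenius group with kernel of odd order. So $H$ embeds in a split torus. Being cyclic, $H$ comes from the normalizer of a torus $T$, and $2\notin\pi$. Then $H\le T$, and $T$ is split because the orders of tori are coprime. But this case is excluded in row~2 of Table~1.

Let $H^*\le N_S(T^*)$ be in row 2 or 3. Then $H$ is metacyclic, so it is not $A_4$ or $S_4$. Hence $H$ comes from a torus $T$ of order prime to $|T^*|$. Since $|T|_\pi>1$ divides $4|T^*|$, we see that $2\in\pi$ and $|T|$ is even. So $q$ is odd and $4$ divides $|H|$. But $|N_S(T^*)|=2|T^*|$ is twice an odd number, a contradiction.

Let $H^*$ be in row 4 or 5. Then $2,3\in\pi$, so $H$ is in row 3 and is dihedral of order greater than $4$. Hence $H^*\cong S_4$, and $H\cong D_6$ or $D_8$ is exceptional.

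Now let $S=L_3(3)$. If $\{2,3\}\nsubseteq\pi$, the two rows give the orders $39$ and $27$, or $13$ and $16$, and neither order divides the other. If $2,3\in\pi$, rows 2--5 give the orders $108$, $48$, $432$, $24$. So we need only check that $S_4$ embeds in neither $GL_2(3)$ nor $E_9:GL_2(3)$. This holds because $O_3(S_4)=1$ and the only subgroup of index $2$ in $GL_2(3)$ is $SL_2(3)\not\cong S_4$.

(2) In $L_3(3)$, the stabilizer of a complete flag and the centralizer of an involution both stabilize a $1$-space. In $L_2(q)$ with $q\equiv\pm1\pmod8$, a subgroup $D_8$ lies in the normalizer $S_4$ of one of its four-groups. Finally, let $H\cong D_6$ be exceptional, with torus $T$. A subgroup $D_6$ of $S_4$ normalizes a subgroup of order $3$, which is conjugate into $T$. So a conjugate of this $D_6$ lies in $N_S(T)$. It is a $\pi$-Hall subgroup there, and hence is conjugate to $H$.
\end{proof}

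\begin{Pro}\label{conv}
Statements $(1)$--$(3)$ of Theorem~\ref{main} hold.
\end{Pro}

\begin{proof}
Let $H$ be listed and not exceptional, and let $H\le H^*\in\m_\pi(S)$. By Proposition~\ref{class}, $H^*$ is listed. By Lemma~\ref{embed}(1), it is in the same row as $H$. So $H=H^*$ is $\pi$-maximal, and in particular $\pi$-submaximal.

Let $H$ be exceptional. By Lemma~\ref{embed}(2), it is properly contained in a subgroup of the double row, which is $\pi$-maximal by the previous paragraph. To see that $H$ is $\pi$-submaximal, we use the fusion of the two classes, as in \cite{GR}. Here $2\in\pi$ and $S$ has index $2$ in $A=\Aut(S)$. Since $H$ is intravariant, $A=SN_A(H)$, so some $2$-element $x\in A\setminus S$ normalizes $H$. Choose $K\in\m_\pi(A)$ containing $H\langle x\rangle$. Then $H^*=K\cap S$ contains $H$ and is $\pi$-submaximal, hence listed. It is intravariant because $A=KS$, so it is not in the double row. Lemma~\ref{embed}(1) now gives $H=H^*\in\sm_\pi(S)$.

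Together with Proposition~\ref{class}, this proves (1) and (2). If subgroups from different rows were isomorphic, Lemma~\ref{embed}(1) would put both in the double row, which is absurd. The rest of (3) was noted before Lemma~\ref{embed}.
\end{proof}

\subsection{Pronormality}

The following proof is essentially that of \cite{GR}, with the exceptional subgroups treated together by a standard Sylow argument (compare \cite{VR}).

\begin{Pro}\label{pron}
Every $H\in\sm_\pi(S)$ is pronormal in $S$.
\end{Pro}

\begin{proof}
Let $g\in S$ and $J=\langle H,H^g\rangle$. We may assume that $J<S$, so $J$ is solvable. If $H$ is $\pi$-maximal in $S$, then $H$ and $H^g$ are $\pi$-maximal in $J$, and they are conjugate in $J$ by Lemma~\ref{hall}.

Otherwise $H\in\Hall_\pi(M)$ is exceptional. Then $H$ contains a Sylow subgroup $P$ of $S$ with $N_S(P)\le M$. Indeed, for $D_6$ and $3_+^{1+2}:E_4$ we take a Sylow $3$-subgroup, and $M=N_S(P)$. For $D_8$ and $GL_2(3)$ we take a Sylow $2$-subgroup, and $M=N_S(Z(P))$. Choose $x\in J$ with $P^{gx}=P$. Then $gx\in M$, so $H$ and $H^{gx}$ are $\pi$-Hall subgroups of $J\cap M$. They are therefore conjugate in $J$.
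\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
We follow the reduction in \cite[Proposition~2]{GR}. Let $G$ be minimal nonsolvable with solvable radical $N$, so that $G/N$ is minimal simple. Let $H=G\cap L$, where $G$ is subnormal in $X$ and $L\in\m_\pi(X)$. If $Y$ is the solvable radical of $X$, then $G\cap Y=N$.

The preimage of a $\pi$-subgroup of $X/Y$ is $\pi$-separable. Hence Lemma~\ref{hall} gives $L\in\Hall_\pi(LY)$ and $LY/Y\in\m_\pi(X/Y)$. The subgroup $D=G\cap LY$ is subnormal in $LY$, so $H=L\cap D\in\Hall_\pi(D)$. Since $D/N$ is a $\pi$-group, $D=HN$. Thus $GY\cap LY=DY=HY$, which shows that $HN/N\in\sm_\pi(G/N)$.

So $HN/N$ is pronormal in $G/N$, either by Theorem~\ref{main} or because it is $1$ or $G/N$. Given $g\in G$, put $J=\langle H,H^g\rangle$ and choose $x\in J$ with $H^{gx}N=HN$. Then $H$ and $H^{gx}$ are $\pi$-Hall subgroups of the $\pi$-separable group $J\cap HN$, and so they are conjugate in $J$.
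\end{proof}

\end{document}
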